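# A short proof that $(G_1\times G_2)*\mathbb Z$ has critical regularity at most one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Koberda and Rivas proved that if $G_1$ and $G_2$ are non-solvable, then $(G_1\times G_2)*\mathbb Z$ has no faithful $C^{1,\tau}$ action on the circle for any $\tau>0$. We give a short elementary proof, which also improves their quantitative bound by one step of the derived series. We assume neither their earlier theorem for the interval nor the $abt$-Lemma of Kim and Koberda; both are reproved. The only results quoted are two classical facts of group theory.

## 1. Introduction

Fix $0<\tau\le 1$. Let $\mathrm{Diff}^{1,\tau}_+(M)$ be the group of orientation-preserving $C^1$ diffeomorphisms of a one-manifold $M$ with locally $\tau$-Hölder derivative. The *support* $\operatorname{supp} f$ is the open set of points moved by $f$. We write $[f,g]=fgf^{-1}g^{-1}$, and $G^{(0)}=G$, $G^{(j+1)}=[G^{(j)},G^{(j)}]$.

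**Theorem.** *Let $k\ge2$ be an integer with $\tau(1+\tau)^{k-2}\ge 1$. If $G_1^{(k)}\neq1$ and $G_2^{(k)}\ne1$, then $(G_1\times G_2)*\mathbb Z$ does not embed in $\mathrm{Diff}^{1,\tau}_+(S^1)$.*

*In particular, if $G_1$ and $G_2$ are non-solvable, there is no such embedding for any $\tau>0$. That is, the critical regularity of $(G_1\times G_2)*\mathbb Z$ on the circle is at most $1$.*

The groups need not be finitely generated. The Theorem follows from two propositions.

**Proposition A.** *Let $k$ be as in the Theorem, and let $G_1,G_2\le \mathrm{Diff}^{1,\tau}_+(S^1)$ commute with each other. Then any $g_1\in G_1^{(k)}$ and $g_2\in G_2^{(k)}$ have disjoint supports.*

**Proposition B** (the $abt$-Lemma)**.** *If a free product $P*\mathbb Z$ is a subgroup of $\mathrm{Diff}^1_+(S^1)$, then no two nontrivial elements of $P$ have disjoint supports.*

*Proof of the Theorem.* Given an embedding, choose nontrivial $g_i\in G_i^{(k)}$ for $i=1,2$. Their supports are disjoint by Proposition A, contradicting Proposition B. For the second statement, note that a suitable $k$ exists for every $\tau>0$. ∎

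### Previous work

The statement for non-solvable groups is the main theorem of Kim, Koberda and Rivas [10, Theorem 1.1]. They use it to show that finite index subgroups of most mapping class groups have no faithful $C^{1,\tau}$ action on the circle. Their quantitative version [10, Theorem 3.1] has the same inequality on $k$ and $\tau$, but assumes $k\geq 3$ and $G_i^{(k+1)}\ne1$. See also the monograph [8].

Their proof, the only one I know of, is spread over three papers.

1. Proposition B is due to Kim and Koberda [7, Theorem 3.1]. Their proof combines a series of estimates on supports of commutators, the Two-jumps Lemma of [1], a covering argument for the circle, and an argument of Brin and Squier [3].
2. The theorem for the interval is proved in [9]. It uses the structure theory of Conradian actions, invariant Radon measures, a random walk estimate adapted from [6], and "$(k,u)$-nestings".
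3. The passage to the circle in [10] uses the theorem of Deroin, Kleptsyn and Navas on hyperbolic fixed points [6], together with minimal sets, rotation numbers and uniqueness of invariant measures.

### What is new

The proof below replaces all three layers. It uses no measures, random walks, minimal sets, rotation numbers or Conradian theory. There are three simplifications.

* **Centralizers (§3).** Thurston's rescaling, applied along an orbit of a commuting diffeomorphism, directly gives the nested intervals needed for a distortion estimate. Crossed elements never have to be excluded.
* **From centralizers to Proposition A (§4).** After passing to commutator subgroups, we may work with generators that have fixed points. It then suffices to choose a maximal component of their supports. The circle costs nothing extra, and its bound now matches the one in [9] for the interval.
* **The $abt$-Lemma (§5).** One conjugation produces a global fixed point. The same rescaling then shows that a single explicit word is the identity near every global fixed point.

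Several ingredients are borrowed, and are proved here in full. Lemma 1 is the argument of Thurston's stability theorem [14]; see also [4, §3.2]. Bonatti and Farinelli [2] use related ratios of displacements to study $C^1$ centralizers. The iterated estimate (2) comes from Navas [11] and is also used in [9]. The distortion argument goes back to Kopell [5]. The last step of §5 is the Brin–Squier argument [3], as in [7].

### Quoted facts and conventions

We quote only the following.

* **(H)** *Hölder's theorem* [12, §2.2]. A group with a bi-invariant total order is abelian if the order is Archimedean, meaning that for all $f>1$ and all $g$, some power $f^n$ exceeds $g$.
* **(F)** The kernel of the natural map $A*B\to A\times B$ is a free group [13, §I.1.3]. In particular, the commutator subgroup of $\mathbb Z^2*\mathbb Z^2$ is free.

All maps preserve orientation. A circle homeomorphism with a fixed point preserves each component of its support, and its nonzero powers have the same support. Hence two nontrivial homeomorphisms with disjoint supports generate $\mathbb Z^2$. The same holds on an interval.

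A group of circle diffeomorphisms with a common fixed point $p$ lifts isomorphically to $\mathbb R$: take the lifts that fix the points above $p$.

## 2. Rescaling

**Lemma 1.** *Let $L\le\mathrm{Diff}^1_+(\mathbb R)$ be finitely generated, with $f(0)=0$ and $f'(0)=1$ for all $f\in L$. Let $x_n\to0$, where each $x_n$ is moved by some element of $L$. After passing to a subsequence, there are numbers $\delta_n>0$ and a nonzero homomorphism $\phi\colon L\to\mathbb R$ such that, for every $f\in L$,*
$$\hat f_n(y):=\frac{f(x_n+\delta_ny)-x_n}{\delta_n}\ \longrightarrow\ y+\phi(f)$$
*uniformly on bounded sets.*

*Proof.* Let $S$ be a finite symmetric generating set, and put $\delta_n=\max_{s\in S}|s(x_n)-x_n|$. Then $\delta_n>0$, $\delta_n\to0$, and $\max_{s\in S}|\hat s_n(0)|=1$. Pass to a subsequence along which $\hat s_n(0)$ converges for every $s\in S$. At least one of the limits is $\pm1$.

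The derivative $\hat s_n'(y)=s'(x_n+\delta_ny)$ tends to $1$ uniformly on bounded sets. So $\hat s_n$ converges to a translation, uniformly on bounded sets. The map $f\mapsto\hat f_n$ is conjugation by an affine map, so it respects composition. Hence $\hat f_n$ converges to a translation for every $f\in L$, and the amount of translation is a nonzero homomorphism. ∎

## 3. Centralizers

The next lemma is a slightly sharper form of [10, Lemma 2.5].

**Lemma 2.** *Let $m\ge1$ be an integer with $\tau(1+\tau)^{m-1}\ge1$. Suppose that $K\le \mathrm{Diff}^{1,\tau}_+(\mathbb R)$ and $h\in\mathrm{Diff}^{1,\tau}_+(\mathbb R)$ preserve a bounded open interval $U$. If $h$ commutes with $K$ and has no fixed point in $U$, then $K^{(m)}$ acts trivially on $U$.*

*Proof.* Translating, and inverting $h$ if necessary, assume that $\inf U=0$ and $h(y)<y$ on $U$. Suppose that $g\in K^{(m)}$ moves $x\in U$. Put $x_n=h^n(x)$, so that $x_n\to0$ as $n\to+\infty$.

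Set $L_m=\langle g\rangle$. For $j=m-1,\dots,0$, choose a finitely generated group $L_j\le K^{(j)}$ with $L_{j+1}\le[L_j,L_j]$. This is possible because each generator of $L_{j+1}$ is a finite product of commutators of elements of $K^{(j)}$. Every $L_j$ contains $g$, which moves every $x_n$.

Let $J_j\subseteq\overline U$ be the smallest closed interval containing the orbit $L_jx$. Its endpoints are distinct and fixed by $L_j$.

**Step 1: for each $j<m$ there is $s_j\in L_j$ with**
$$J_{j+1}\subseteq[\,s_j^{-1}(x),\,s_j(x)\,].\tag{1}$$

Define a nonzero homomorphism $\phi\colon L_j\to\mathbb R$ as follows. Take $\phi(f)=\log f'(0)$ if this is not identically zero. Otherwise take the homomorphism given by Lemma 1.

In both cases, $\phi(f)>0$ implies $f(x_n)>x_n$ for some $n$. Applying $h^{-n}$ gives $f(x)>x$.

Choose $s_j$ with $\phi(s_j)>0$. If $f\in L_{j+1}$, then $\phi(f)=0$, so $\phi(s_jf)$ and $\phi(f^{-1}s_j)$ are positive. Therefore $s_j^{-1}(x)<f(x)<s_j(x)$, which proves (1).

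**Step 2: $\sum_{n\ge0}|h^nJ_m|^\tau<\infty$.**

An element $f\in L_j$ fixes both endpoints of the interval $h^nJ_j$, which contains $x_n$. So $f'=1$ somewhere in this interval, and $|f'-1|\le C_f|h^nJ_j|^\tau$ throughout it, where $C_f$ is the Hölder constant of $f'$ on $\overline U$. Integrating from an endpoint gives
$$|f(x_n)-x_n|\le C_f\,|h^nJ_j|^{1+\tau}.\tag{2}$$
By (1), and by (2) applied to $s_j^{\pm1}$,
$$|h^nJ_{j+1}|\le s_j(x_n)-s_j^{-1}(x_n)=O\big(|h^nJ_j|^{1+\tau}\big),$$
with constants independent of $n$. Iterating,
$$|h^nJ_m|^\tau=O\big(|h^nJ_1|^{\tau(1+\tau)^{m-1}}\big)=O\big(|h^nJ_1|\big).$$

By (1) for $j=0$, the interval $J_1$ is a compact subset of $U$. It is therefore covered by finitely many of the intervals $[x_{i+1},x_i]$, $i\in\mathbb Z$. These are shifted by $h$ and have total length $|U|$. So $\sum_n|h^nJ_1|<\infty$, which completes the step.

**Step 3: bounded distortion.**

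Let $C$ be the Hölder constant of $\log h'$ on $\overline U$. For $y,z\in J_m$ and $n\ge0$, the chain rule gives
$$\big|\log(h^n)'(y)-\log(h^n)'(z)\big|\le C\sum_{i\ge0}|h^iJ_m|^\tau=:D<\infty .$$
Both $x$ and $g(x)$ lie in $J_m$, and $h^n$ sends them to $x_n$ and $g(x_n)$. By the mean value theorem and (2),
$$0<e^{-D}\,\frac{|g(x)-x|}{|J_m|}\le\frac{|g(x_n)-x_n|}{|h^nJ_m|}\le C_g\,|h^nJ_m|^\tau .$$
The right side tends to $0$ by Step 2, a contradiction. ∎

## 4. Proof of Proposition A

**Lemma 3.** *If $G\le\mathrm{Homeo}_+(S^1)$, then $[G,G]$ lies in the subgroup generated by the elements of $G$ that have a fixed point.*

*Proof.* Let $\tilde G$ be the group of all lifts to $\mathbb R$ of elements of $G$. Let $N$ be the subgroup generated by the lifts that have a fixed point; it is normal. It suffices to show that $\tilde G/N$ is abelian.

Each $f\in\tilde G\setminus N$ is either *positive* ($f(y)>y$ for all $y$) or *negative* ($f(y)<y$ for all $y$). If $e\in\tilde G$ fixes a point $p$, then $fe\notin N$ and $fe(p)=f(p)$, so $fe$ has the same sign as $f$. Thus the sign is constant on each nontrivial coset of $N$.

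Signs are preserved by conjugation and reversed by inversion. If $f,g\notin N$ are positive, then $gN\neq f^{-1}N$, so $fg$ lies outside $N$ and is positive. The positive cosets therefore define a bi-invariant total order on $\tilde G/N$.

If $f\notin N$ is positive, then $f^n(0)\to+\infty$. So for any $g\in\tilde G$ and large $n$ we have $g^{-1}f^n(0)>0$, whence $gN\le f^nN<f^{n+1}N$. The order is Archimedean, and (H) applies. ∎

*Proof of Proposition A.* By Lemma 3, there are finite sets $S_i\subseteq G_i$, consisting of elements that have fixed points, such that $g_i\in\langle S_i\rangle^{(k-1)}$ for $i=1,2$.

Suppose that $g_1$ and $g_2$ both move a point $x$. For each $s\in S_1\cup S_2$ that moves $x$, let $U_s$ be the component of $\operatorname{supp}s$ containing $x$. It is an $s$-invariant open arc, possibly the complement of a point. Among these finitely many arcs, choose one, $U=U_h$, that is maximal under inclusion. By symmetry, assume $h\in S_2$.

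Let $s\in S_1$. Since $s$ commutes with $h$, it permutes the components of $\operatorname{supp}h$. If $sU\ne U$, then $s$ moves every point of $U$, so $U\subseteq U_s$. Maximality then gives $U=U_s$, which is $s$-invariant, a contradiction. Hence $sU=U$.

So $\langle S_1,h\rangle$ preserves $U$ and fixes its endpoints. Lift this group to $\mathbb R$, and apply Lemma 2 to a lift of $U$, with $K=\langle S_1\rangle$ and $m=k-1$. It shows that $g_1$ is the identity on $U$, although $g_1$ moves $x\in U$. ∎

## 5. Proof of Proposition B

Let $t$ generate the factor $\mathbb Z$. Suppose that $a,b\in P$ are nontrivial and have disjoint supports, so that $\langle a,b\rangle\cong\mathbb Z^2$.

**Step 1: a global fixed point.**

Let $p$ be a boundary point of $\operatorname{supp}a$. It is fixed by both $a$ and $b$. The elements $tat^{-1}$ and $tbt^{-1}$ have disjoint supports, so one of them fixes $p$; call it $u$. Put
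$$c=uau^{-1},\qquad d=ubu^{-1},\qquad \Gamma=\langle a,b,c,d\rangle .$$
Then $c$ and $d$ have disjoint supports, and the set $F$ of global fixed points of $\Gamma$ contains $p$.

For $1\ne e\in\langle a,b\rangle$, the reduced form of $ueu^{-1}$ in $P*\langle t\rangle$ begins with $t$ and ends with $t^{-1}$. By the normal form for free products,
$$\Gamma=\langle a,b\rangle*\langle c,d\rangle\cong\mathbb Z^2*\mathbb Z^2 .$$

**Step 2: a nontrivial element that is the identity near $F$.**

Let
$$w=\big[[a,c],[b,d]\big]=a\,c\,a^{-1}c^{-1}\,b\,d\,b^{-1}\,(d^{-1}c)\,a\,c^{-1}a^{-1}\,d\,b\,d^{-1}b^{-1}.$$
This expression is reduced, so $w\ne1$. On the other hand, *the word $w$ becomes trivial if any one of $a,b,c,d$ is replaced by $1$*. The rest of this step uses no other property of $w$, so the four generators play symmetric roles.

We claim that $w$ is the identity near each $q\in F$. Lift $\Gamma$ to $\mathbb R$, with $0$ above $q$.

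Suppose first that some generator, say $a$, has $a'(0)\ne1$. Then $a$ moves every point of a punctured neighbourhood of $0$. So the germ of $b$ at $0$ is trivial, and hence so is the germ of $w$.

Now suppose that all four generators have derivative $1$ at $0$, and that $w(x_n)\ne x_n$ for some sequence $x_n\to0$. Apply Lemma 1 to $\Gamma$. The homomorphism $\phi$ is nonzero on some generator, say $\phi(a)\neq0$.

Compute $\hat w_n(0)$ by applying the sixteen rescaled letters of $w$ one at a time. Each point visited converges as $n\to\infty$, so all of them lie in a bounded interval $B$ independent of $n$. Since $\hat a_n$ converges to a nonzero translation, it has no fixed point in $B$ for large $n$. Then $\hat b_n^{\pm1}$ is the identity on $B$, because the supports are disjoint.

So the letters $b^{\pm1}$ can be deleted from the computation, which gives $\hat w_n(0)=0$. This means $w(x_n)=x_n$, a contradiction. The claim follows.

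**Step 3: the Brin–Squier argument.**

Let $N$ be the set of elements of $[\Gamma,\Gamma]$ that are the identity on a neighbourhood of $F$. It is a normal subgroup of $\Gamma$, and it is nontrivial by Step 2.

The components of $S^1\setminus F$ are $\Gamma$-invariant open arcs. By compactness, each element of $N$ acts nontrivially on only finitely many of them. Choose $v\in N\setminus\{1\}$ for which this number is least, and let $I$ be a component on which $v$ acts nontrivially.

The set $I\cap\operatorname{supp}v$ lies in a compact interval $[y,z]\subset I$. The supremum of the orbit $\Gamma y$ is fixed by $\Gamma$, so it is the right endpoint of $I$. Thus $g(y)>z$ for some $g\in\Gamma$. The restrictions to $I$ of $v$ and $\bar v=gvg^{-1}$ are then nontrivial and have disjoint supports, so they generate $\mathbb Z^2$.

The element $[v,\bar v]\in N$ is the identity on $I$, and also on every component where $v$ is the identity. By minimality, $[v,\bar v]=1$. So $\langle v,\bar v\rangle$ is a non-cyclic abelian subgroup of $[\Gamma,\Gamma]$. This contradicts (F). ∎

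This completes the proof of the Theorem.

**Remark (the interval).** Extend each $f\in\mathrm{Diff}^{1,\tau}_+([0,1])$ to $[-1,1]$ by $f(-y)=-f(y)$, and identify $-1$ with $1$. This embeds $\mathrm{Diff}^{1,\tau}_+([0,1])$ in $\mathrm{Diff}^{1,\tau}_+(\mathbb R/2\mathbb Z)$. So the Theorem also holds on the compact interval, which recovers [9, Theorem 1.1] with the same bound.
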